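\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]{\renewcommand\theinnercustomcor{#1}\innercustomcor}{\endinnercustomcor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
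\newcommand{\Mtil}{\widetilde{\mathcal{M}}}
\newcommand{\Qhat}{\hat{\mathcal{Q}}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\Sord}{S^{\mathrm{ord}}_\Gamma}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title[Generators for the homology of the Vakil--Zinger space]{Generators for the homology of the Vakil--Zinger space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Song's theorem that the rational homology of the Vakil--Zinger space $\Mtil_{1,n}(\PP^r,d)$ is spanned by strata decorated with explicit classes. Once its rational tails are removed, each stratum is open in an affine or projective bundle over a base whose pure weight cohomology can be read off. For a contracted genus one core, this holds because the factorisation condition is a linear equation once the alignment is fixed. The theorem then follows from excision and the Leray--Hirsch theorem.
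\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $r\geq 1$, $d\geq 2$ and $n\geq 0$. The space $\M_{1,n}(\PP^r,d)$ of maps from smooth pointed genus one curves is smooth, but its closure in the space of stable maps is singular in general. Vakil and Zinger \cite{VZ} resolved this closure by a smooth and proper Deligne--Mumford stack
\[\Mtil=\Mtil_{1,n}(\PP^r,d).\]
Ranganathan, Santos-Parker and Wise \cite[Theorem B]{RSPW} identified $\Mtil$ with the moduli space of centrally aligned stable maps that satisfy a factorisation condition.

Song \cite[Theorem A]{Song} recently found additive generators for the rational homology of $\Mtil$. We give a shorter proof of that theorem, including the bounds on exponents in its refined form \cite[Theorem 4.1]{Song}. The relations among the generators are the subject of a separate statement \cite[Theorem B]{Song}, which we neither use nor reprove.

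\subsection{Bodies and tails}
The \emph{core} of a genus one curve is its minimal subcurve of genus one. A central alignment singles out a subcurve containing the core, which we call the \emph{body}. If the map has positive degree on the core, the body is the core. Otherwise the components of the body are arranged in levels, and only the last level has positive degree. The rest of the curve is a union of \emph{rational tails}.

The \emph{coarse type} $\Gamma$ of a map, written $[\mathbf G,\rho]$ in \cite{Song}, records the decorated dual graph of the body together with the degree and markings of each tail. It defines a stratum $S_\Gamma$ with closure $\iota_\Gamma:\overline S_\Gamma\hookrightarrow\Mtil$. Labelling the graph gives a finite cover $q:\Sord\to S_\Gamma$. We regard a cohomology class $F$ on $\Sord$ as the Borel--Moore class $q_*(F\cap[\Sord])$ on $S_\Gamma$.

\subsection{Generators}
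For smooth $X$, write $PH^\star(X)=\bigoplus_i W_iH^i(X)$ for the pure weight cohomology ring. The classes below are defined in \S\ref{sec:blocks}.

\begin{customthm}{A}[{\cite[Theorem A]{Song}}]\label{thm:A}
For each coarse type $\Gamma$, let $F$ run over the monomials in the following homogeneous classes on $\Sord$:
\begin{enumerate}
\item classes coming from $PH^\star(\M_{1,m})$, where $m\leq n+d$;
\item the relative polarisations $\Theta_i$ of the Picard stack of the core, and the hyperplane class $H$ of the linear system on the core;
\item the $\psi$-classes pulled back from the stacks $\sM_{0,1}$ and $\sM_{0,2}$ of smooth rational curves with one or two marked points;
\item classes pulled back from the spaces $\Mbar_{0,n'}(\PP^r,d')$ of rational tails.
\end{enumerate}
Every such $F$ has a lift $\tilde F\in H_\star(\overline S_\Gamma)$. For any choice of lifts, the classes $(\iota_\Gamma)_*\tilde F$ span $H_\star(\Mtil)$.
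\end{customthm}

In item (2) there is one polarisation for each special point of the core. The notation of \cite{Song} does not distinguish them, but the statement is false if a single polarisation is fixed (Remark \ref{rem:theta}).

\subsection{Linearity of the factorisation condition}
Pullback on pure weight cohomology is surjective along open immersions, affine bundles and torus torsors. So, to find generators for a mapping space, it is enough to embed it as an open substack of a simple space. Nothing has to be known about the complement.

The main case is that of a contracted core. There the factorisation condition asks that the derivatives of the map at certain nodes be linearly dependent. In \cite[\S3.1]{Song} the mapping space is fibred over the space of these derivatives. The cohomology of the fibres is found by induction on the degree, the base is analysed separately, and the results are combined by two Leray spectral sequences. Those computations also give the next weight, which is used there to study relations.

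We fibre over the alignment instead. The alignment fixes the coefficients of the linear dependency, so the condition becomes a single surjective linear equation in the polynomials defining the map. Allowing basepoints, the solutions form an affine bundle (Proposition \ref{prop:contracted}). This observation replaces all of the computations just listed. For cores of positive degree, we likewise avoid any study of the basepoint locus.

\subsection{Applications}
As in \cite{Song}, the theorem has the following consequence. The vanishing statement goes back to Fontanari \cite{Fon}.

\begin{customcor}{B}[\S\ref{sec:cor}]\label{cor:B}
The even cohomology of $\Mtil$ is spanned by algebraic cycles, so the Hodge conjecture holds for $\Mtil$. Moreover $H^i(\Mtil)=0$ for odd $i<11$.
\end{customcor}

\subsection{Related work}
The statement of Theorem \ref{thm:A}, the coarse stratification, and the projective bundle used for cores of positive degree are due to Song. A remark in \cite[\S1.3]{Song} also proposes, without carrying it out, to present all of $\Mtil$ as an open substack of a projective bundle over a Picard stack. Our treatment of contracted cores is in that spirit. The surjectivity in Proposition \ref{prop:contracted} is an elementary form of the unobstructedness that makes $\Mtil$ smooth in \cite{RSPW}.

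Building the cohomology of a moduli space from the lowest weights of its strata is a standard method; see Arbarello--Cornalba \cite{AC}, Petersen \cite{Pet} and Canning--Larson--Payne \cite{CLP}. Oprea \cite{OprFlag} applied it to genus zero stable maps. Obtaining generators for a mapping space by allowing basepoints goes back at least to Pandharipande \cite{Pan}.

\subsection*{Convention}
We work over $\CC$ with rational coefficients, and $h\in H^2(\PP^r)$ is the hyperplane class. An affine bundle is a torsor under a vector bundle. The Artin stacks whose cohomology we take are quotients $[Y/G]$ of a smooth separated Deligne--Mumford stack by a linear algebraic group. In any fixed range of degrees their cohomology, with its mixed Hodge structure, is that of a Deligne--Mumford approximation $(Y\times U)/G$, as in \cite{EG}.

\section{The coarse stratification}\label{sec:strata}

\subsection{Aligned graphs}
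Let $x$ be a geometric point of $\Mtil$, with stable map $f:C\to\PP^r$. The logarithmic structure gives each edge of the dual graph a non-zero length in the characteristic monoid $P_x$. We order this monoid by setting $a\leq b$ when $b-a\in P_x$. Let $\lambda(v)$ be the length of the path from the core to a vertex $v$.

The alignment condition \cite[\S4.6]{RSPW} says three things. The values of $\lambda$ on vertices of positive degree have a least element. Every value of $\lambda$ is comparable to this element. The values not exceeding it form a chain
\[0=\lambda_0<\lambda_1<\dots<\lambda_k .\]

\begin{definition}
The \emph{body} is the subgraph on the vertices with $\lambda(v)\leq\lambda_k$. Its $i$-th \emph{level} is the set of vertices with $\lambda(v)=\lambda_i$, and level $k$ is the \emph{radius}. The \emph{tails} are the connected components of the rest of the graph. The \emph{legs} of the body are its markings and the edges leading to tails.

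The \emph{coarse type} $\Gamma$ is the graph obtained by contracting each tail to a vertex, decorated with genera, degrees, markings and levels.
\end{definition}

Thus $k=0$ exactly when the core has positive degree. There are finitely many coarse types. We give the locus $S_\Gamma$ of maps of type $\Gamma$ its reduced structure. The cover $\Sord$ parametrises such maps with an identification of their coarse graph with $\Gamma$, including half-edges, so that $S_\Gamma=[\Sord/\Aut\Gamma]$.

\subsection{The strata}
For a vertex $v$ of the body, let $g_v$, $d_v$ and $n_v$ be its genus, degree and number of special points. Let $\sM_{g,m}$ be the stack of smooth $m$-pointed curves of genus $g$, and put
\[\sM_\Gamma=\prod_{v\in\text{body}}\sM_{g_v,n_v}.\]
If $v$ is not in the core, let $q_v\in C_v$ be the node leading towards the core, and let $T_v$ be the tangent line to $C_v$ at $q_v$.

\begin{definition}
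Let $\sA_\Gamma\to\sM_\Gamma$ parametrise, for each level $1\leq i\leq k$, a compatible system of isomorphisms between the lines $T_v$ on that level. It is a torsor under a split torus. When $k\geq1$, the lines $T_v$ on the radius are all identified on $\sA_\Gamma$ with one line bundle $T$.

Let $B_\Gamma$ parametrise a point of $\sA_\Gamma$ together with a map $f$ from the glued curve to $\PP^r$ of degree $d_v$ on $C_v$. When $k\geq1$, the map sends all levels below $k$ to a single point $p$, and we require that
\begin{equation}\label{eq:fact}
\sum_{v\in\text{radius}}df_v|_{q_v}=0\quad\text{in }\Hom(T,T_p\PP^r).
\end{equation}
\end{definition}

Let $J$ be the set of tails, and let tail $j$ have degree $d_j$ and $n_j$ markings. Write $R_j=\Mbar_{0,n_j+1}(\PP^r,d_j)$; this stack is smooth and proper \cite{FP}. The modular description of $\Mtil$ gives
\begin{equation}\label{eq:stratum}
\Sord\;\cong\;B_\Gamma\times_{(\PP^r)^J}\prod_{j\in J}R_j ,
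\end{equation}
where the fibre product is over evaluation at the attaching points. See \cite[\S4.6]{RSPW}, \cite[\S2.4]{BNR} and \cite[Lemmas 3.2 and 3.10]{KS}. This is the description of the strata from which \cite{Song} also starts, and we recall where it comes from.

The only linear relations that the alignment imposes on edge lengths are $\lambda(v)=\lambda(w)$, for $v$ and $w$ on one level. Lifting such a relation to the logarithmic structure means identifying the tensor products of the smoothing lines of the nodes along the two paths from the core. The product along the path to $v$ is canonically $T_v$ tensored with the dual Hodge line. This gives $\sA_\Gamma$, and edges inside the tails play no part.

Next, an elliptic singularity is obtained from its seminormalisation by collapsing a tangent vector, and here the alignment supplies that vector. A map factors through the singularity exactly when its differential kills the vector. The branches created by subdividing edges and legs are contracted by $f$, so the condition is \eqref{eq:fact}.

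\subsection{Ordering the strata}
We need a filtration of $\Mtil$ by closed substacks. Ordering the coarse strata by dimension does not provide one. For instance, a smooth core of positive degree with two tails gives a stratum of codimension two. When the attaching points collide, the limit has one tail and lies in a coarse stratum of codimension one. We use the following order instead.

\begin{lemma}\label{lem:order}
The strata can be numbered $S_1,\dots,S_N$ so that each $Z_t=S_1\cup\dots\cup S_t$ is closed in $\Mtil$.
\end{lemma}

\begin{proof}
Let $e$ be the degree of the body, $l$ its number of legs, and $c$ the sum of $k$ and the number of edges in the core. Number the strata so that $(e,l,-c)$ is non-decreasing in the lexicographic order. Each $Z_t$ is constructible. It therefore suffices to show that if $x$ is a specialisation of $y$, then either the triple of $x$ is smaller than that of $y$, or $x$ and $y$ have the same coarse type.

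The graph of $y$ is obtained from that of $x$ by contracting the edges whose lengths are killed by the generisation map $P_x\to P_y$. This map preserves the order and commutes with $\lambda$. Hence it takes the least value of $\lambda$ on vertices of positive degree for $x$ to the corresponding value for $y$. So the preimage of the body of $y$ consists of the body of $x$ with some trees attached along legs.

If one of these trees has positive degree, then $e(x)<e(y)$. If there are such trees and all have degree zero, then $e(x)=e(y)$. By stability each tree replaces one leg by at least two, so $l(x)<l(y)$.

Suppose there are no such trees. Then $e$ and $l$ agree, and the tails of $x$ and $y$ correspond, with the same degrees and markings. Every core edge and every level of $y$ comes from one of $x$, so $c(x)\geq c(y)$. If equality holds, no core edge is contracted and no two levels merge. Every other edge of the body has length $\lambda_j-\lambda_i$ with $i<j$, so it is not contracted either. The coarse types then agree.
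\end{proof}

\section{Pure weight cohomology of the pieces}\label{sec:blocks}

\subsection{Weights}
We use the following facts from mixed Hodge theory \cite{Del,PS}. Morphisms of mixed Hodge structures are strict, so each functor $W_j$ is exact. The group $H_i^{\BM}(X)$ has weights at least $-i$, and it is pure of weight $-i$ when $X$ is smooth and proper. Put $PH_i(X)=W_{-i}H_i^{\BM}(X)$. For $Z\subset X$ closed, the group $H^{\BM}_{i-1}(Z)$ has weights greater than $-i$, so excision gives an exact sequence
\begin{equation}\label{eq:exc}
PH_i(Z)\to PH_i(X)\to PH_i(X\setminus Z)\to0.
\end{equation}
For smooth $X$, the group $H^i(X)$ has weights at least $i$, and Poincar\'e duality identifies $PH^\star(X)$ with $PH_\star(X)$. For smooth $X$ and $X'$, the K\"unneth formula gives $PH^\star(X\times X')=PH^\star(X)\otimes PH^\star(X')$.

\begin{lemma}\label{lem:pure}
Let $\pi:Y\to X$ be a morphism of smooth stacks.
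\begin{enumerate}
\item If $\pi$ is an open immersion, an affine bundle, or a torsor under a split torus, then $\pi^*:PH^\star(X)\to PH^\star(Y)$ is surjective.
\item Suppose $\pi$ is a proper \'etale locally trivial fibration. Let $V\subset PH^\star(Y)$ be a graded Hodge substructure that surjects onto the cohomology of every fibre. Then $PH^\star(X)\otimes V\to PH^\star(Y)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For an open immersion this is \eqref{eq:exc}. An affine bundle induces an isomorphism on cohomology. A torsor under a split torus is open in a direct sum of line bundles.

(2) By the Leray--Hirsch theorem, $H^\star(X)\otimes V\to H^\star(Y)$ is surjective. It is a morphism of mixed Hodge structures, so we may apply $W_i$ in degree $i$.
\end{proof}

\subsection{Curves}
For $m\geq3$, the space $\M_{0,m}$ is open in an affine space, so $PH^\star(\M_{0,m})=\QQ$. The stacks $\sM_{0,1}$ and $\sM_{0,2}$ are the classifying stacks of $\mathbb G_a\rtimes\Gm$ and $\Gm$, and each has cohomology $\QQ[\psi]$. Let $\psi_v$ be the resulting class for a rational vertex $v$ of the body with $n_v\leq2$. Outside the core we choose its sign so that $\psi_v=-c_1(T_v)$.

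By Lemma \ref{lem:pure}(1), for each $m\geq1$ we may fix a graded subspace $\sW_m\subset H^\star(\Mbar_{1,m})$ that restricts isomorphically onto $PH^\star(\M_{1,m})$. The classes in item (1) of Theorem \ref{thm:A} are the pullbacks of these subspaces. The K\"unneth formula gives
\begin{equation}\label{eq:curves}
PH^\star(\sM_\Gamma)=
\begin{cases}
\sW_m\otimes\QQ[\psi_v: v\text{ rational},\ n_v\leq 2]&\text{smooth core, $m\geq1$ special points},\\
\QQ[\psi_v: n_v\leq 2]&\text{core a cycle}.
\end{cases}
\end{equation}

\subsection{Maps with contracted core}
Suppose $k\geq1$. The point $p$ defines a morphism $B_\Gamma\to\PP^r$, and we let $H$ be the pullback of $h$. This is the hyperplane class of the degree zero linear system on the core.

\begin{proposition}\label{prop:contracted}
If $k\geq1$, then $B_\Gamma$ is open in an affine bundle over $\sA_\Gamma\times\PP^r$.
\end{proposition}

\begin{proof}
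Fix a point of $\sA_\Gamma$ and a point $p\in\PP^r$, corresponding to a line $\ell\subset\CC^{r+1}$. For $v$ on the radius, put
\[L_v=\OO_{C_v}(d_vq_v)\otimes T_v^{\otimes(-d_v)}.\]
This line bundle has degree $d_v$ and is canonically trivialised at $q_v$. Let $E_v$ be the affine space of sections
\[s_v\in H^0(C_v,L_v)\otimes\Hom(\ell,\CC^{r+1})\]
whose value at $q_v$ is the inclusion of $\ell$.

Given $f_v:C_v\to\PP^r$ of degree $d_v$ with $f_v(q_v)=p$, there is a unique isomorphism $f_v^*\OO(-1)\cong\ell\otimes L_v^{-1}$ that is the identity of $\ell$ at $q_v$. Hence such maps $f_v$ correspond exactly to the nowhere vanishing elements of $E_v$.

We have $T_p\PP^r=\Hom(\ell,\CC^{r+1}/\ell)$. For any $s_v\in E_v$, the image of $s_v$ in $H^0(L_v)\otimes T_p\PP^r$ vanishes at $q_v$. Taking its derivative there defines an affine-linear map
\[D_v:E_v\to\Hom(T_v,T_p\PP^r).\]
When $s_v$ defines a map $f_v$, we have $D_v(s_v)=df_v|_{q_v}$. If $d_v\geq1$, then $L_v$ has a section with a simple zero at $q_v$, so $D_v$ is surjective. Some vertex of the radius has positive degree, and therefore
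\[\sum_vD_v:\prod_vE_v\to\Hom(T,T_p\PP^r)\]
is surjective.

Since $H^1(L_v)=H^1(L_v(-q_v))=0$, these constructions commute with base change. Over $\sA_\Gamma\times\PP^r$ they give a surjective affine-linear map from an affine bundle to a vector bundle. Its zero locus is an affine bundle. By \eqref{eq:fact}, the stack $B_\Gamma$ is the open substack of this bundle on which every $s_v$ is nowhere vanishing.
\end{proof}

\subsection{Maps from a core of positive degree}
Suppose $k=0$, so the body is a smooth genus one curve or a cycle of rational curves. Let $d'>0$ be its degree, and let $\Pic_\Gamma\to\sM_\Gamma$ be the relative Picard scheme of multidegree $(d_v)$.

\begin{proposition}\label{prop:positive}
If $k=0$, then $B_\Gamma$ is open in an \'etale locally trivial bundle of projective spaces $\Qhat_\Gamma\to\Pic_\Gamma$.
\end{proposition}

\begin{proof}
Let $L$ be a line bundle of multidegree $(d_v)$ on the core $C$. A section of $L^{-1}$ vanishes identically on each component with $d_v>0$. On any other component it vanishes identically as soon as it has a zero. Since $C$ is connected, $H^0(L^{-1})=0$. The dualising sheaf of $C$ is trivial, so $H^1(L)=0$. Thus the spaces $\PP(H^0(C,L)^{\oplus r+1})$ form a bundle $\Qhat_\Gamma$ over $\Pic_\Gamma$, and $B_\Gamma$ is its basepoint-free locus.
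\end{proof}

If the core has a special point, choose one and call it $p_1$; for a cycle it may be a node. Normalise the Poincar\'e bundle along $p_1$ and put $H=c_1(\OO_{\Qhat_\Gamma}(1))$. On $B_\Gamma$ we then have $H=\ev_{p_1}^*h$. Another normalisation changes $H$ only by a class from $PH^2(\Pic_\Gamma)$.

The core has no special point only for the open stratum with $n=0$. In that case, let $H$ be the first Chern class of the relative tangent bundle of $\Qhat_\Gamma$ divided by $d(r+1)$. In both cases, $H$ restricts to the hyperplane class on every fibre.

If the core is smooth with special points $p_1,\dots,p_m$, where $m\geq1$, then $z\mapsto\OO(z+(d'-1)p_1)$ identifies $\Pic_\Gamma$ with the universal curve $\mathcal C_{1,m}$. This is an open substack of $\Mbar_{1,m+1}$, so $\sW_{m+1}$ restricts to it. Let $\Theta_i\in H^2(\Pic_\Gamma)$ be the class of the section $z=p_i$. Each $\Theta_i$ is a relative principal polarisation.

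\begin{lemma}\label{lem:pic}
The space $PH^\star(\Pic_\Gamma)$ is spanned by:
\begin{enumerate}
\item monomials in the $\psi_v$, if the core is a cycle;
\item $\sW_{m+1}$ and the subspaces $\Theta_i\cdot\sW_m$, if the core is smooth with $m\geq1$ special points;
\item the class $1$, if the core is smooth with no special point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The labelling of half-edges orients the cycle, so $\Pic_\Gamma\to\sM_\Gamma$ is a $\Gm$-torsor. Apply Lemma \ref{lem:pure}(1) and \eqref{eq:curves}.

(2) The complement of the $m$ disjoint sections in $\mathcal C_{1,m}$ is $\M_{1,m+1}$. By the projection formula, the pushforward of $\alpha\in PH^\star(\M_{1,m})$ along the $i$-th section is $\Theta_i\cdot\alpha$. Apply \eqref{eq:exc}.

(3) The map $\M_{1,1}\to\Pic_\Gamma$ given by $(C,z)\mapsto(C,\OO(dz))$ is a finite \'etale cover. So $H^\star(\Pic_\Gamma)$ injects into $H^\star(\M_{1,1})=\QQ$.
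\end{proof}

\subsection{Rational tails}

\begin{lemma}\label{lem:tails}
The stack $\Sord$ is smooth, and the map
\[PH^\star(B_\Gamma)\otimes\bigotimes_{j\in J}H^\star(R_j)\to PH^\star(\Sord)\]
is surjective.
\end{lemma}

\begin{proof}
Let $R_j^*$ be the fibre of $\ev:R_j\to\PP^r$ over a point, and let $\mathbb A^r\subset\PP^r$ be an affine chart containing that point. Translations of $\mathbb A^r$ extend to $\PP^r$, so $\ev^{-1}(\mathbb A^r)\cong\mathbb A^r\times R_j^*$. Hence $\ev$ is locally trivial, and $R_j^*$ is smooth and proper. In particular $\mathbb A^r\times R_j^*$ has pure cohomology, so $H^\star(R_j)\to H^\star(R_j^*)$ is surjective by Lemma \ref{lem:pure}(1).

By \eqref{eq:stratum}, the map $\Sord\to B_\Gamma$ is a locally trivial fibration with fibre $\prod_jR_j^*$. Its base is smooth by Propositions \ref{prop:contracted} and \ref{prop:positive}. Now apply Lemma \ref{lem:pure}(2), taking $V$ to be the image of $\bigotimes_jH^\star(R_j)$.
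\end{proof}

\section{Generators}

\begin{theorem}\label{thm:strata}
The space $PH^\star(\Sord)$ is spanned by the products
\begin{equation}\label{eq:gens}
\alpha\cdot H^a\cdot\Psi\cdot\prod_{j\in J}\tau_j ,
\end{equation}
where $\Psi$ is a monomial in the $\psi_v$, each $\tau_j$ lies in $H^\star(R_j)$, and:
\begin{enumerate}
\item $\alpha\in\sW_m$, if the core is smooth and contracted, with $m$ special points;
\item $\alpha\in\sW_{m+1}$ or $\alpha\in\Theta_i\cdot\sW_m$, if the core is smooth of positive degree, with $m\geq1$ special points;
\item $\alpha=1$, in all other cases.
\end{enumerate}
The spaces $\sW_{m'}$ that occur have $m'\leq n+d$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:tails}, it suffices to show that the classes $\alpha H^a\Psi$ span $PH^\star(B_\Gamma)$.

If $k\geq1$, then by Proposition \ref{prop:contracted} the morphism $B_\Gamma\to\sM_\Gamma\times\PP^r$ is a composite of an open immersion, an affine bundle and a torus torsor. The claim follows from Lemma \ref{lem:pure}(1) and \eqref{eq:curves}.

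If $k=0$, then Proposition \ref{prop:positive} and both parts of Lemma \ref{lem:pure} show that the powers of $H$ generate $PH^\star(B_\Gamma)$ as a module over $PH^\star(\Pic_\Gamma)$. The claim follows from Lemma \ref{lem:pic}.

By stability, every tree attached to the core carries a marking or has positive degree. So a smooth core of degree $d'$ has $m\leq n+d-d'$ special points, which gives the last assertion.
\end{proof}

\subsection{Lifting to the closures}

\begin{proof}[Proof of Theorem \ref{thm:A}]
All the listed classes have pure weight. The map $q_*:H_\star^{\BM}(\Sord)\to H_\star^{\BM}(S_\Gamma)$ is surjective because $q$ is a finite group quotient. So, by strictness and Theorem \ref{thm:strata}, the classes $F$ span $PH_\star(S_\Gamma)$; the products \eqref{eq:gens} already do. By Lemma \ref{lem:order}, the stratum $S_\Gamma$ is open in its closure, so lifts exist by \eqref{eq:exc}. Fix any choice of them.

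Take the filtration $Z_t$ of Lemma \ref{lem:order}, with $Z_0=\varnothing$. Let $I_t$ be the image of $H_i(Z_t)\to H_i(\Mtil)$. We show by induction that $I_t$ lies in the span of the classes $(\iota_\Gamma)_*\tilde F$.

The group $H_i(\Mtil)$ is pure of weight $-i$. By strictness, every element of $I_t$ is therefore the image of some $z\in PH_i(Z_t)$. The restriction of $z$ to the open substack $S_t\subset Z_t$ lies in $PH_i(S_t)$, so it is a linear combination $\sum c_FF$. Since $\overline S_t\subset Z_t$, we can form $z-\sum c_F\tilde F\in H_i(Z_t)$. This class restricts to zero on $S_t$, so it comes from $H_i(Z_{t-1})$, and its image lies in $I_{t-1}$. This completes the induction, and $I_N=H_i(\Mtil)$.
\end{proof}

\subsection{Bounds on the exponents}
The list \eqref{eq:gens} can be shortened, as in \cite[Theorem 4.1]{Song}. The proof above applies without change to the shorter list.

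\begin{proposition}
In Theorem \ref{thm:strata} we may impose the following restrictions.
\begin{enumerate}
\item Each $\tau_j$ lies in a fixed set of classes that restrict to a basis of $H^\star(R_j^*)$.
\item The exponent $a$ is at most $r$.
\item If $k\geq1$, then $\Psi=\psi^b$ with $\psi=-c_1(T)$ and $b\leq r-1$. Moreover $b=0$ if some vertex of the radius has three or more special points.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Leray--Hirsch, such a set generates $H^\star(R_j)$ as a module over $H^\star(\PP^r)$. On $\Sord$, the pullback of $h$ at the attaching point comes from $PH^2(B_\Gamma)$.

(2) Except on the open stratum with $n=0$, the class $H$ is a pullback of $h$, so $H^{r+1}=0$. In the remaining case, Lemma \ref{lem:pic}(3) shows that $H^\star(\Qhat_\Gamma)$ restricts isomorphically to the cohomology of a fibre. The locus of tuples with a basepoint is non-empty of codimension $r$ in each fibre. Its class is thus a non-zero multiple of $H^r$, so $H^r=0$ on $B_\Gamma$.

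(3) A rational vertex with $n_v\leq2$ has positive degree, so it lies on the radius and $\psi_v=\psi$. If a vertex of the radius has $n_v\geq3$, then $\psi$ is pulled back from $PH^2(\M_{0,n_v})=0$.

For the bound on $b$, choose $v$ with $d_v\geq1$. Let $\pi:C_v\to B_\Gamma$ be the corresponding $\PP^1$-bundle, and put $\xi=[q_v]+\psi$. From $[q_v]^2=-\psi[q_v]$ we get $\xi^2=\psi\xi$, and clearly $\pi_*\xi=1$. The proof of Proposition \ref{prop:contracted} gives $f_v^*h=H+d_v\xi$. Pushing forward the identity $f_v^*h^{r+1}=0$ yields
\[\sum_{i=1}^{r+1}\binom{r+1}{i}d_v^{\,i}\,\psi^{i-1}H^{r+1-i}=0 .\]
This expresses $\psi^r$ in terms of $H$ and lower powers of $\psi$.
\end{proof}

\subsection{Even and odd cohomology}\label{sec:cor}
We use three known results. The cohomology of $R_j$ is spanned by algebraic cycles \cite{OprTorus}. We have $PH^i(\M_{1,m})=0$ for even $i>0$ \cite{Pet}. Finally, $H^i(\Mbar_{1,m})=0$ for odd $i<11$ \cite{BFP}.

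\begin{proof}[Proof of Corollary \ref{cor:B}]
In a product \eqref{eq:gens}, all factors other than the one from $\sW_m$ or $\sW_{m+1}$ are algebraic. If the product has even degree, that factor is a scalar. The product is then the class of a cycle on $S_\Gamma$, and we take the closure of this cycle as its lift.

If the product has odd degree, that degree is at least $11$. The corresponding class in $H^\star(\Mtil)$ has this degree plus twice the codimension of $S_\Gamma$. Both assertions now follow, since these classes span.
\end{proof}

\begin{remark}\label{rem:theta}
For $n\geq3$, a single polarisation does not suffice in Theorem \ref{thm:A}. Fix a degree $d$ map from a smooth genus one curve $C$, and let the markings vary in the configuration space $\mathrm{Conf}_n(C)$. The class $\ev_i^*h$ restricts to $d$ times the point class of the $i$-th factor of $C^n$.

The kernel of $H^2(C^n)\to H^2(\mathrm{Conf}_n(C))$ is spanned by the diagonals $\Delta_{ij}$. Among these, exactly one, namely $\Delta_{ij}$, has a non-zero K\"unneth component in $H^1\otimes H^1$ of the factors $i$ and $j$. Hence the $n$ classes $\ev_i^*h$ are linearly independent on $\M_{1,n}(\PP^r,d)$.

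On the other hand, generators supported on the boundary restrict to zero there, and the spaces $\sW_m$ vanish in degrees one and two. One class $\Theta$ and one class $H$ would therefore leave $H^2(\Mtil)$ unspanned. The basis of $H^2(\Mtil)$ stated in \cite[Corollary F]{Song} needs further classes for the same reason.
\end{remark}

\end{document}
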